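\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\cR{{\mathcal R}}
\def\cN{{\mathcal N}}
\def\cM{{\mathcal M}}
\def\rd{\mathrm{d}}
\def\ve{\varepsilon}
\def\wh{\widehat}
\def\one{\mathbf{1}}
\def\Ws{W^{\star}}
\def\zs{\zeta^{\star}}

\title{Minimizing paths, the L\'evy snake and superprocesses in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Brownian motion in $\R^d$ indexed by a L\'evy tree, we find the law of the
ancestral path of the vertex that minimizes a given function of the position,
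and we decompose the tree along this path. This covers the point farthest from
the origin and the point closest to an arbitrary closed set. For stable branching
and smooth compact level sets, we show that the density of the minimizing point is
a Poisson kernel. Le Gall's Bessel process of dimension $-5$ is the case of
quadratic branching on the line.
\end{abstract}

\section{Introduction}

Splitting a Brownian path at an extremum produces Bessel processes. Le Gall
\cite{LG} discovered a counterpart of this fact for Brownian motion indexed by the
Brownian tree: the path of the one-dimensional Brownian snake that leads to the
leftmost point is a Bessel process of dimension $-5$. He also described the subtrees
that branch off this path, and both results are now standard tools in Brownian
geometry \cite{CLG,LGstars}. The proofs rest on an explicit hitting probability and
on identities between Bessel processes, which are specific to quadratic branching
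on the line. Here we solve the problem in every dimension and for general
branching mechanisms. In dimension $d\geq2$ there are many notions of extremal
point, and a new question appears, since the extremal value no longer tells
where this point is.

Our setting is as follows. Let $(W_s)$ be the L\'evy snake with branching mechanism
$\psi$ and Brownian spatial motion in $\R^d$, let $\N_x$ be its excursion measure
from $x$, and let $\cR$ be its range, which we assume compact. Given
$f:\R^d\to\R$, set $m=\min_\cR f$. We only require $f$ to be locally Lipschitz and to
have a nonzero slope of descent at the levels considered. We prove that $m$ is
attained by a unique path $\Ws$. Our first main result (Theorem \ref{path})
states that, given $m=a$, this path solves
$$\rd X_t=\rd B_t+\nabla\log h_a(X_t)\,\rd t,\qquad
h_a(x)=\frac{\partial}{\partial a}\N_x(m\leq a).$$
The second one (Theorem \ref{spine}) is the corresponding spine decomposition.
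For $d=1$, $f(x)=x$ and $\psi(\lambda)=2\lambda^2$, these are Theorems 5 and 6
of \cite{LG}. On the line, the path is a Bessel process exactly when
$\psi(\lambda)=c_0\lambda^\gamma$, and its dimension is then
$-(\gamma+3)/(\gamma-1)$ (Corollary \ref{line}).

The third main result (Theorem \ref{point}) locates the endpoint $Z$ of $\Ws$
when $\psi$ is stable and $f$ has smooth compact level sets. For a point $z$, let
$D=\{f>f(z)\}$ and $u(y)=\N_y(\cR\not\subset D)$, and let $P_D$ be the Poisson
kernel of $\frac12\Delta-\psi'(u)$ in $D$. Then, up to an explicit constant
depending only on $\psi$, the Lebesgue density of $Z$ at $z$ is $P_D(x,z)$. Given
$Z=z$, the path is the Doob transform associated with $P_D(\cdot,z)$. Thus neither
the density at $z$ nor the path to $z$ depends on $f$ except through the single
domain $D$. The kernel is explicit in conformally invariant cases (Corollary
\ref{conformal}). For example, for the Brownian snake in $\R^6$, the point of the
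range farthest from the origin has density
\begin{equation}\label{six}
\frac{12}{\pi^3}\,\frac{(|z|^2-|x|^2)^4}{|z|^4\,|z-x|^{12}}
\end{equation}
on $\{|z|>|x|\}$ under $\N_x$. The same expression on $\{|z|<|x|\}$ is the
density of the closest point.

The method differs from that of \cite{LG}, which approximates the minimizing path
by first hitting paths. We cut the tree at a fixed height and select the subtree
that contains the minimizer, which gives an exact identity (formula \eqref{key}).
To locate $Z$, we prove a Hadamard-type formula for the variation with the domain
of the solution of $\frac12\Delta u=\psi(u)$ that blows up at the boundary.

Several earlier works are close to ours. Uniqueness of the minimizer in the setting
of \cite{LG} is due to Le Gall and Weill \cite{LGW}. Duquesne and Le Gall
\cite[Section 4.6]{DLG} found the law of the \emph{first} path of the L\'evy snake
to exit a fixed domain, which is a different path with a different law. For stable
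snakes on the line, Archer, Carrance and M\'enard \cite{ACM} computed the law of
the minimum and used Bessel processes to study the occupation measure near it.
Williams decompositions with respect to the extinction \emph{time} appear in
\cite{AD,DH,RSZ}. The spine in \cite{DH,RSZ} is a Doob transform by the time
derivative of the extinction function, and Theorems \ref{path} and \ref{spine}
are a spatial version of that idea. Salisbury and Verzani \cite{SV} condition
super-Brownian motion to hit given boundary points, without requiring it to stay in
the domain. On the analytic side, the boundary behavior of $u$ is classical
\cite{LN,BM,dPL}, and Martin kernels for potentials with inverse square
growth at the boundary were studied by Ancona \cite{An} and Marcus \cite{Ma}, among
others. We prove the versions that we need. We know of no earlier determination of
the law of the minimizing path outside the setting of \cite{LG}.

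Section 2 collects what we need about the L\'evy snake and about elliptic
equations. The three theorems and the explicit examples are in Section 3. In
Section 4 we transfer the results to superprocesses.

\section{Preliminaries}

\subsection{The L\'evy snake}

Our reference for this subsection is \cite{DLG}. We fix a branching mechanism
$$\psi(\lambda)=\kappa\lambda+b\lambda^2+\int_{(0,\infty)}\pi(\rd r)\,
(e^{-\lambda r}-1+\lambda r),$$
with $\kappa,b\geq0$ and $\int (r\wedge r^2)\,\pi(\rd r)<\infty$, and we put
$\Psi(\lambda)=\int_0^\lambda\psi$. We always assume that
$\int_1^\infty\Psi(\lambda)^{-1/2}\rd\lambda<\infty$. This is the condition under
which the snake has continuous paths and a compact range \cite[Section 4.5]{DLG}.
The function $\psi'$ is concave, nonnegative and increases to $\infty$, and
$\psi(\lambda)/\lambda^2$ is nonincreasing. For $\lambda,\mu\in[0,\infty]$ we write
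$$\psi[\lambda,\mu]=\int_0^1\psi'(\theta\lambda+(1-\theta)\mu)\,\rd\theta$$
for the divided difference of $\psi$. In particular
$\psi[\lambda,\lambda]=\psi'(\lambda)$.

Under $\N_x$, the process $(\zeta_s)_{0\leq s\leq\sigma}$ is an excursion of the
$\psi$-height process, and it codes a L\'evy tree. Given $\zeta$, each
$W_s:[0,\zeta_s]\to\R^d$ is a Brownian path from $x$, and $W_s$ and $W_{s'}$ agree up
to time $\min_{[s,s']}\zeta$ and have independent increments afterwards. We write
$\wh W_s=W_s(\zeta_s)$ and $\cR=\{\wh W_s:0\leq s\leq\sigma\}$. The choice
$\psi(\lambda)=2\lambda^2$ gives the Brownian snake, normalized as in \cite{LG}.
We use three standard facts.
\begin{itemize}
\item The function $v(t)=\N_x(\sup\zeta>t)$ satisfies
$\int_{v(t)}^\infty\rd\lambda/\psi(\lambda)=t$ \cite[Section 1.4]{DLG}.
\item The occupation measure of $\zeta$ is absolutely continuous, so that $\zeta$ is
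constant on no subinterval of $[0,\sigma]$. Lebesgue almost every time codes a leaf
\cite[Section 1.3]{DLG}, \cite{DLG05}.
\item For $D$ open, $u(x)=\N_x(\cR\not\subset D)$ is finite on $D$ and is a classical
solution of $\frac12\Delta u=\psi(u)$ there \cite[Chapter 4]{DLG}, \cite{Dy}.
\end{itemize}

Let $s\in(0,\sigma)$. Each connected component of
$\{s'>s:\zeta_{s'}>\min_{[s,s']}\zeta\}$ codes a subtree attached to the ancestral
line of $s$ at some height $t_i$. Removing their common initial piece of length
$t_i$ from the corresponding paths gives a snake trajectory $\omega_i$ started
from $W_s(t_i)$. We set $\cN^+_s=\sum_i\delta_{(t_i,\omega_i)}$, and we define
$\cN^-_s$ in the same way after reversing time.

The law of these measures is described as follows. Under $E_x$, let $\xi$ be a
Brownian motion from $x$, and let $(U^+,U^-)$ be an independent two-dimensional
subordinator with Laplace exponent $\psi[\lambda,\mu]-\kappa$. Given these
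processes, let $\cM^+$ and $\cM^-$ be independent Poisson measures with intensities
$\rd U^\pm_t\,\N_{\xi_t}(\rd\omega)$. The symbol $|_t$ denotes the restriction of a
path or a point measure to times in $[0,t]$. Then, for measurable $F\geq0$,
\begin{equation}\label{bismut}
\N_x\Big(\int_0^\sigma\rd s\,F(W_s,\cN_s^+,\cN_s^-)\Big)
=\int_0^\infty\rd\ell\,e^{-\kappa\ell}\,E_x\big[F(\xi|_\ell,\cM^+|_\ell,\cM^-|_\ell)\big].
\end{equation}
This known Bismut-type formula combines Proposition 3.1.3 and Lemma 4.2.4 of
\cite{DLG} with invariance under time reversal; see also \cite[Lemma 3.4]{DLG05}
and \cite[Lemma 1]{RRO}. For $\varphi_\pm$ with values in $[0,\infty]$, the
exponential formula gives
\begin{equation}\label{expo}
e^{-\kappa\ell}E_x\big[e^{-\langle\cM^+|_\ell,\varphi_+\rangle
-\langle\cM^-|_\ell,\varphi_-\rangle}\,\big|\,\xi\big]
=\exp\Big(-\int_0^\ell\psi\big[\N_{\xi_t}(1-e^{-\varphi_+(t,\cdot)}),
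\N_{\xi_t}(1-e^{-\varphi_-(t,\cdot)})\big]\rd t\Big).
\end{equation}

Fix $t>0$ and let $J$ be a connected component of $\{s:\zeta_s>t\}$. The objects
$w_J=W_s|_t$ and $\cN^\pm_J=\cN^\pm_s|_t$ do not depend on $s\in J$. With
$\cR_J=\{\wh W_s:s\in\bar J\}$, the range $\cR$ is the union of $\cR_J$, of
$w_J([0,t])$ and of the ranges of the atoms of $\cN_J^\pm$. The next lemma is a
form of the Palm formula for L\'evy trees \cite{DLG05}.

\begin{lemma}\label{palm}
For every $t>0$ and every measurable $F\geq0$,
$$\N_x\Big(\sum_JF(w_J,\cN_J^+,\cN_J^-,\cR_J)\Big)
=e^{-\kappa t}E_x\Big[\int\N_{\xi_t}(\rd\omega)\,
F(\xi|_t,\cM^+|_t,\cM^-|_t,\cR(\omega))\Big].$$
\end{lemma}

\begin{proof}
Write $\sum_J$ as $\int\rd s\,\one_{\{\zeta_s>t\}}|J_s|^{-1}$, where $J_s$ is the
component containing $s$. The length $|J_s|$ is the total duration of the atoms of
$\cN^\pm_s$ attached above height $t$, and $\cR_{J_s}$ is the union of their ranges
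and of $W_s([t,\zeta_s])$. So $(|J_s|,\cR_{J_s})$ is obtained from the part of
$(W_s,\cN_s^+,\cN_s^-)$ above height $t$ in the same way as $(\sigma,\cR)$ is
obtained from the whole triple. Apply \eqref{bismut}, then the Markov property of
$(\xi,\cM^+,\cM^-)$ at time $t$, and then \eqref{bismut} again under $\N_{\xi_t}$.
The result follows since $\int_0^\sigma\sigma^{-1}\rd s=1$.
\end{proof}

\begin{lemma}\label{hit}
For every $K\geq1$ there is $p=p(K,d)\in(0,1)$ with the following property. If $r>0$
and $O$ is a ball of radius $r/K$ centered within distance $Kr$ of $y$, then
$$\N_y(\cR\cap O\neq\varnothing)\geq p\,v(r^2),\qquad
\psi'\big(\N_y(\cR\cap O\neq\varnothing)\big)\geq p\,r^{-2}.$$
\end{lemma}

\begin{proof}
Given $\zeta$ with $\sup\zeta>r^2$, the value of $\wh W$ at the first time when
$\zeta=r^2$ is Gaussian with mean $y$ and covariance $r^2\mathrm{Id}$. This gives the
first bound. Put $v=v(r^2)$. Since $\psi(\lambda)\leq\psi(v)(\lambda/v)^2$ for
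$\lambda\geq v$, we have $r^2\geq v/\psi(v)$. Hence
$\psi'(pv)\geq p\psi'(v)\geq p\psi(v)/v\geq pr^{-2}$.
\end{proof}

\subsection{Doob transforms}

Let $D$ be open, let $V\geq0$ be smooth in $D$, and let $H\geq0$ solve
$\frac12\Delta H=VH$. On each component of $D$, either $H>0$ or $H=0$. If $H(x)>0$,
we denote by $Q^H_x$ the law of the solution of
$$\rd X_t=\rd B_t+\nabla\log H(X_t)\,\rd t,\qquad X_0=x,$$
killed at the time $\zeta$ by which it has left every compact subset of $D$. Let
$\tau$ be the exit time of $\xi$ from $D$. Girsanov's theorem, applied along an
exhaustion of $D$, gives
\begin{equation}\label{doob}
E_x\Big[F(\xi|_t)\,\one_{\{t<\tau\}}\,e^{-\int_0^tV(\xi_r)\rd r}H(\xi_t)\Big]
=H(x)\,Q_x^H\big[F(X|_t)\,\one_{\{t<\zeta\}}\big].
\end{equation}
Both sides are $0$ if $H(x)=0$. The events $\{\zeta>t,\ X|_t\in\Gamma\}$ form a
$\pi$-system that generates the $\sigma$-field on killed paths, so \eqref{doob}
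characterizes $Q_x^H$.

We will also use the following consequence of the Harnack inequality and of interior
estimates \cite{GT}.
\begin{itemize}
\item[(C)] Let $q_n\geq0$ solve $\frac12\Delta q_n=V_nq_n$ in a ball, where the $V_n$
are uniformly bounded and converge pointwise to $V$. If $(q_n)$ is bounded at one
point, then it is relatively compact in $C^1_{\rm loc}$, and every limit point solves
$\frac12\Delta q=Vq$.
\end{itemize}

\subsection{Large solutions and Poisson kernels}\label{pde}

This subsection is needed only for Theorem \ref{point} and its consequences. We take
$\psi(\lambda)=c_0\lambda^\gamma$ with $c_0>0$ and $1<\gamma\leq2$, and we set
\begin{equation}\label{const}
\beta=\frac2{\gamma-1},\qquad\alpha=\beta+1\geq3,\qquad
A=\Big(\frac{\alpha\beta}{2c_0}\Big)^{1/(\gamma-1)}.
\end{equation}
Then $y\mapsto Ay^{-\beta}$ solves $\frac12u''=\psi(u)$, and
$\psi'(Ay^{-\beta})=\alpha(\alpha+1)/(2y^2)$. For the Brownian snake, $\beta=2$,
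$\alpha=3$ and $A=3/2$.

Let $D$ be a smooth open set, possibly unbounded, whose boundary is compact and
nonempty. We write $\rd S$ for surface measure on $\partial D$ and
$\delta(y)=\mathrm{dist}(y,\partial D)$. By a \emph{layer} we mean a set
$\{y\in D:\delta(y)<\delta_0\}$ with $\delta_0$ so small that $\delta$ is smooth on its
closure. Set
$$u(y)=\N_y(\cR\not\subset D),\qquad V=\psi'(u),\qquad L=\tfrac12\Delta-V.$$
By scaling, $\N_y(\cR\not\subset B(y,r))$ is a constant multiple of $r^{-\beta}$.
Together with interior Schauder estimates, this gives
\begin{equation}\label{KO}
u+\delta|\nabla u|+\delta^2|\nabla^2u|\leq C\delta^{-\beta}\quad\text{in }D,
\end{equation}
with $C$ independent of $D$. In particular $u$ vanishes at infinity. By Lemma
\ref{hit}, $u\to\infty$ at $\partial D$. We say that a solution of $LH=0$ in $D$ has
\emph{trace} $H_0$ if $\delta^\alpha H$ extends continuously to $\partial D$ with
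boundary values $H_0$.

\begin{lemma}\label{asym}
As $\delta\to0$,
$$u=A\delta^{-\beta}(1+O(\delta)),\qquad
\nabla u=-\beta A\delta^{-\alpha}(\nabla\delta+o(1)),\qquad
V=\frac{\alpha(\alpha+1)}{2\delta^2}+O(\delta^{-1}).$$
If $H$ has a trace, then
$\delta^{\alpha+1}\nabla H+\alpha\delta^\alpha H\,\nabla\delta\to0$.
\end{lemma}

\begin{proof}
Choose $K\geq1$ and a layer in which $|\Delta\delta|\leq K$ and $K\delta_0\leq1/20$. For
$0<\eta<\delta_0/2$, put $s=\delta\pm\eta$, $\phi=s\pm Ks^2$ and $w_\pm=A\phi^{-\beta}$.
The function $w_-$ is considered only where $\delta>\eta$. With primes denoting
derivatives in $s$,
$$\tfrac12\Delta w_\pm=\psi(w_\pm)\Big(\phi'^2-\frac\phi\alpha(\phi''+\phi'\Delta\delta)\Big).$$
Since $Ks\leq1/10$, the second term in the parentheses is at most $2Ks$ in absolute
value, while $\pm(\phi'^2-1)\geq3Ks$. So $w_+$ is a subsolution, which is bounded, and
$w_-$ is a supersolution, which blows up on $\{\delta=\eta\}$. Let $C$ bound $u$ and
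$w_+$ on $\{\delta=\delta_0\}$, uniformly in $\eta$. As $\psi$ is increasing, neither
$w_+-u$ nor $u-w_-$ has a positive interior maximum. Hence $w_+-C\leq u\leq w_-+C$.
Letting $\eta\to0$ and using $\beta\geq2$, we obtain the expansions of $u$ and $V$.

Let $y_n\to z\in\partial D$ and $\delta_n=\delta(y_n)$. The functions
$x\mapsto\delta_n^\beta u(y_n+\delta_nx)$ converge to $A(1+x\cdot\nabla\delta(z))^{-\beta}$
uniformly on $\{|x|\leq1/2\}$, and their Laplacians are bounded there. Their
gradients at $0$ therefore converge. The same argument applies to
$\delta_n^\alpha H(y_n+\delta_nx)$.
\end{proof}

Let $G$ be the Green function of $L$ in $D$, so that
$\int G(x,y)g(y)\rd y=E_x[\int_0^\tau e^{-\int_0^tV(\xi_r)\rd r}g(\xi_t)\rd t]$. It is
symmetric, and it is dominated by the Green function of Brownian motion in $D$. Fix a
smooth function $\theta$ on $\R_+$, equal to $1$ on $[0,\frac12]$ and to $0$ on
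$[1,\infty)$, and set $\theta_\ve=\theta(\delta/\ve)$.

\begin{lemma}\label{kernel}
{\rm(i)} For $x\in D$ and $z\in\partial D$, the limit
\begin{equation}\label{defP}
P_D(x,z)=\Big(\alpha+\frac12\Big)\lim_{y\to z}\frac{G(x,y)}{\delta(y)^{\alpha+1}}
\end{equation}
exists. It is continuous in $z$, and $LP_D(\cdot,z)=0$.

\noindent{\rm(ii)} If $H$ has trace $H_0$, then for $g\in C^2(\R^d)$ and $x\in D$,
$$\lim_{\ve\to0}\int_DG(x,y)\,L(\theta_\ve gH)(y)\,\rd y
=\int_{\partial D}P_D(x,z)\,g(z)H_0(z)\,\rd S(z).$$

\noindent{\rm(iii)} If $H$ has trace $H_0$, and vanishes at infinity in case $D$ is
unbounded, then $H(x)=\int_{\partial D}P_D(x,z)H_0(z)\,\rd S(z)$.
\end{lemma}

\begin{proof}
(i) Fix $x$. We work in a thin layer whose closure does not contain $x$. By Lemma
\ref{asym},
$$L(\delta^k)=\tfrac12\big(k(k-1)-\alpha(\alpha+1)\big)\delta^{k-2}+O(\delta^{k-1}).$$
So $L(\delta^{\alpha+1})=O(\delta^\alpha)$, and
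$L(\delta^{\alpha+1}-\delta^{\alpha+3/2})<0$ in a thin layer. Since $G(x,\cdot)$ vanishes
at $\partial D$, the maximum principle shows that $q=G(x,\cdot)/\delta^{\alpha+1}$ is
bounded in the layer. From $LG(x,\cdot)=0$ we then get
$$|\mathcal Bq|\leq C/\delta,\qquad\text{where }
\mathcal B=\tfrac12\Delta+(\alpha+1)\delta^{-1}\nabla\delta\cdot\nabla.$$

We now show, by the usual boundary Harnack scheme, that the oscillation $o_z(r)$ of $q$
on $D\cap B(z,r)$ tends to $0$ with $r$, uniformly in $z\in\partial D$. Let $r$ be small,
let $Y$ be the diffusion with generator $\mathcal B$ started from $y\in D\cap B(z,r)$, and
let $T$ be its hitting time of $\{\delta=r\}$. In a thin layer,
$\mathcal B(1/\delta)\leq0$ and $\mathcal B\delta\geq1/\delta$. The first inequality shows
that $Y$ does not reach $\partial D$ before $T$. The second one gives
$E[\int_0^T\rd t/\delta(Y_t)]\leq r$, and so $E[T]\leq r^2$. It follows that
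$E[\sup_{t\leq T}|Y_t-y|]\leq Cr$. Hence there is a constant $K\geq2$ such that $Y$ stays
in $B(z,Kr)$ up to time $T$ with probability at least $\frac12$. If $T'$ is the minimum
of $T$ and of the exit time from that ball, It\^o's formula gives
$|q(y)-E[q(Y_{T'})]|\leq Cr$.

Let $q_-$ and $q_+$ be the infimum and the supremum of $q$ on $D\cap B(z,2Kr)$. Put
$\Sigma=\{\delta=r\}\cap B(z,Kr)$ and $y_r=z+r\nabla\delta(z)$. Each point of $\Sigma$ is
joined to $y_r$ by a bounded number of balls of radius $r/8$ whose doubles lie in
$\{\delta>r/2\}\cap B(z,2Kr)$. We apply the Harnack inequality with right-hand side
\cite[Theorems 8.17 and 8.18]{GT} to $q-q_-$ in these balls, after scaling by $r$. This
yields
$$q(y)-q_-\geq\tfrac12\inf_\Sigma(q-q_-)-Cr\geq c\,(q(y_r)-q_-)-C'r,$$
with $c\in(0,1)$. Likewise $q_+-q(y')\geq c\,(q_+-q(y_r))-C'r$ for $y'\in D\cap B(z,r)$.
Adding the two bounds gives $o_z(r)\leq(1-c)\,o_z(2Kr)+2C'r$, with constants independent
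of $z$ and $r$. So $q$ extends continuously to $\partial D$. Finally, $LP_D(\cdot,z)=0$
follows from (C), applied to $G(\cdot,y)/\delta(y)^{\alpha+1}$ as $y\to z$.

(ii) Since $LH=0$,
$$L(\theta_\ve gH)=\tfrac12gH\Delta\theta_\ve+g\nabla\theta_\ve\cdot\nabla H
+H\nabla\theta_\ve\cdot\nabla g+\theta_\ve\big(\nabla g\cdot\nabla H+\tfrac12H\Delta g\big).$$
The last two terms are $O(\delta^{-\alpha-1})$ and vanish for $\delta\geq\ve$, so they
contribute $O(\ve)$ to the integral. Write $y=z+\ve s\nabla\delta(z)$. By (i) and Lemma
\ref{asym}, the product of $G(x,y)$ with the first two terms is
$$\frac1\ve\Big(\frac{P_D(x,z)}{\alpha+1/2}\,g(z)H_0(z)
\big(\tfrac12s\theta''(s)-\alpha\theta'(s)\big)+o(1)\Big),$$
uniformly in $z$ and $s\in[0,1]$. Moreover $\rd y=\ve(1+O(\ve))\,\rd s\,\rd S(z)$ and
$\int_0^1(\frac12s\theta''-\alpha\theta')\,\rd s=\alpha+\frac12$. This proves (ii).

(iii) The function $(1-\theta_\ve)H$ vanishes near $\partial D$ and at infinity. Its image
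under $L$ is $-L(\theta_\ve H)$, which has compact support in $D$. By It\^o's formula,
$H(x)=\int G(x,y)L(\theta_\ve H)(y)\rd y$ for small $\ve$. Now use (ii) with $g=1$.
\end{proof}

\section{The main results}

We return to a general $\psi$. We fix a locally Lipschitz function $f:\R^d\to\R$ and an
open interval $I\subset f(\R^d)$, and we assume that
\begin{equation}\label{slope}
\liminf_{r\downarrow0}\frac1r\Big(f(z)-\min_{|y-z|\leq r}f(y)\Big)>0
\qquad\text{for every }z\in f^{-1}(I).
\end{equation}
This holds if $f$ is $C^1$ with no critical point in $f^{-1}(I)$. It also holds if $f$
is the distance to an arbitrary nonempty closed set and $I\subset(0,\infty)$. Set
$$m=\min_\cR f,\qquad D_a=\{f>a\},\qquad u_a(x)=\N_x(m\leq a),\qquad
I_x=I\cap(-\infty,f(x)).$$
For $a\in I$, the open set $\{f<a\}$ is nonempty. So $u_a$ is a positive, hence smooth,
solution of $\frac12\Delta u=\psi(u)$ in $D_a$.

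\begin{proposition}\label{unique}
{\rm(i)} $\N_x$-a.e.\ on $\{m\in I\}$, there is a unique time $s^\star$ such that
$f(\wh W_{s^\star})=m$. It codes a leaf, and $\zeta_{s^\star}>0$.

\noindent{\rm(ii)} For a.e.\ $a\in I$, the derivative $h_a(x)=\partial_au_a(x)$ exists for
all $x\in D_a$, and $\frac12\Delta h_a=\psi'(u_a)h_a$ in $D_a$. For every $x$, the law of
$m$ under $\N_x$, restricted to $I$, is $\one_{I_x}(a)\,h_a(x)\,\rd a$.
\end{proposition}

\begin{proof}
We first show that, a.e.\ on $\{m\in I\}$,
\begin{equation}\label{leaf}
f(W_s(t))>m\qquad\text{for all $s$ and all }t<\zeta_s.
\end{equation}
If this fails for some $s$, then $\min f\circ W_{s'}=m$ for all $s'$ near $s$. Put
$a_\ell=\min_{[0,\ell]}f\circ\xi$. By \eqref{bismut} and \eqref{expo},
$$\N_x\Big(\int_0^\sigma\rd s\,\one_{\{\min f\circ W_s=m\in I\}}\Big)
=\int_0^\infty\rd\ell\,E_x\Big[\one_{\{a_\ell\in I\}}
\exp\Big(-\int_0^\ell\psi'\big(\N_{\xi_t}(m<a_\ell)\big)\rd t\Big)\Big].$$
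Suppose that $a_\ell\in I$ is attained at $z=\xi_{t_0}$. By \eqref{slope} and the Lipschitz
property, there is $K\geq2$ such that, for all small $r$, the set $\{f<a_\ell\}$ contains
a ball of radius $r/K$ centered within distance $r$ of $z$. Lemma \ref{hit} gives
$\psi'(\N_y(m<a_\ell))\geq pr^{-2}$ whenever $|y-z|\leq r$. By L\'evy's modulus of
continuity, the integrand in the exponential is therefore at least a positive multiple
of $(|t-t_0|\log(1/|t-t_0|))^{-1}$ for $t$ near $t_0$. The integral diverges, and
\eqref{leaf} follows. In particular, a minimizing vertex has no strict descendant and is
not the root.

Next we use a shift argument of a kind that is classical for Gaussian extrema
\cite{DLS}. Let $\Gamma\subset\R^d$ be compact and let $g(y)=\min_{y+\Gamma}f$. The
function $g$ is locally Lipschitz and inherits \eqref{slope}, so $\nabla g\neq0$ a.e.\ on
$g^{-1}(I)$. If $N\subset I$ is a Lebesgue null set, the coarea formula gives
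$\int_{g^{-1}(N)}|\nabla g|=0$. Hence $g^{-1}(N)$ is a null set.

Condition on $\zeta$. Let $t>0$ be rational and let $J$ be a component of $\{\zeta>t\}$.
Then $\cR_J=w_J(t)+\Gamma_J$, where the compact set $\Gamma_J$ is independent of the
Gaussian vector $w_J(t)$. So the law of $m_J=\min_{\cR_J}f$ is absolutely continuous on
$I$. On $\{m\in I\}$, $m$ is one of the countably many variables $m_J$. The law of $m$ is
thus absolutely continuous on $I$.

Let $J'$ be another component, and suppose that $\zeta$ goes strictly below $t$ between
$J$ and $J'$. Then $(w_J(t),w_{J'}(t))$ has a density and is independent of
$(\Gamma_J,\Gamma_{J'})$, so the event $\{m_J=m_{J'}\in I\}$ is negligible. This rules out
two minimizing times $s<s'$ with $\min_{[s,s']}\zeta<\zeta_s\wedge\zeta_{s'}$. If instead
this minimum equals $\zeta_s$, choose $r\in[s,s']$ with $\zeta_r>\zeta_s$. Then
$W_r(\zeta_s)=\wh W_s$, which contradicts \eqref{leaf}. The case where it equals
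$\zeta_{s'}$ is symmetric, and (i) is proved.

For a.e.\ $a\in I$, the derivative $\partial_au_a(x)$ exists and is finite at all
$x\in D_a\cap\mathbb Q^d$. Fix such an $a$ and a ball with closure in $D_a$. In this ball,
for small $|\ve|$, the function $q_\ve=(u_{a+\ve}-u_a)/\ve$ is nonnegative and solves
\begin{equation}\label{quot}
\tfrac12\Delta q_\ve=\psi[u_{a+\ve},u_a]\,q_\ve.
\end{equation}
The potentials are uniformly bounded, and they converge to $\psi'(u_a)$ because $m$ has no
atom in $I$. By (C), $q_\ve$ has limit points, which all agree on $\mathbb Q^d$. So $q_\ve$
converges to a solution of the linearized equation. Since $a\mapsto u_a(x)$ is locally
absolutely continuous on $I_x$, its derivative is the density of $m$.
\end{proof}

On $\{m\in I\}$ we write $\Ws=W_{s^\star}$, $\zs=\zeta_{s^\star}$, $Z=\wh W_{s^\star}$ and
$\cN^\pm=\cN^\pm_{s^\star}$. A continuous path is identified with its restriction to the
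half-open interval $[0,\zeta)$.

\begin{theorem}\label{path}
Let $x\in\R^d$. Under $\N_x$, for almost every $a\in I_x$ such that $h_a(x)>0$, the
conditional law of $\Ws$ given $m=a$ is $Q^{h_a}_x$. That is, $\Ws$ solves
$$\rd X_t=\rd B_t+\nabla\log h_a(X_t)\,\rd t,\qquad X_0=x,$$
until it reaches $\partial D_a$.
\end{theorem}

\begin{proof}
We establish a more general identity, which will serve for all three theorems. Let
$\nu_y$ be the law of $Z$ under $\N_y$ on the event $\{m\in I\}$, and let $\tau_a$ be the
exit time of $\xi$ from $D_a$. Fix $t>0$ and measurable functions
$\varphi_\pm(r,\omega)\geq0$ that vanish for $r>t$, and set
$$v^a_\pm(r,y)=u_a(y)+\N_y\big((1-e^{-\varphi_\pm(r,\cdot)})\one_{\{m>a\}}\big).$$
We claim that, for every measurable $F\geq0$,
\begin{multline}\label{key}
\N_x\Big(\one_{\{m\in I,\,\zs>t\}}\,F(\Ws|_t,Z)\,
e^{-\langle\cN^+,\varphi_+\rangle-\langle\cN^-,\varphi_-\rangle}\Big)\\
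=E_x\Big[\int\nu_{\xi_t}(\rd z)\,F(\xi|_t,z)\,\one_{\{t<\tau_{f(z)}\}}
\exp\Big(-\int_0^t\psi\big[v_+^{f(z)}(r,\xi_r),v_-^{f(z)}(r,\xi_r)\big]\rd r\Big)\Big].
\end{multline}
Indeed, let $J$ be a component of $\{\zeta>t\}$. By Proposition \ref{unique}, the event
$\{m\in I,\ s^\star\in J\}$ coincides a.e.\ with the event that $m_J\in I$, that $f>m_J$ on
$w_J([0,t])$, and that $m(\omega)>m_J$ for every atom $(r,\omega)$ of $\cN^\pm_J$. On this
event, $\Ws|_t=w_J$, $\cN^\pm|_t=\cN_J^\pm$, and $Z$ is the unique minimizer of $f$ on
$\cR_J$. We sum over $J$ and apply Lemma \ref{palm}. The minimizer $z$ of $f$ on
$\cR(\omega)$ is then integrated against $\nu_{\xi_t}$. For fixed $\xi$ and $z$, we use
\eqref{expo}, with $\varphi_\pm$ replaced by $+\infty$ on $\{m\leq f(z)\}$. This gives
\eqref{key}.

Now take $\varphi_\pm=0$, so that the integrand in the exponential is
$\psi'(u_{f(z)}(\xi_r))$. The image of $\nu_y$ under $f$ is $\one_{I_y}(a)h_a(y)\rd a$.
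Hence, for $F,g\geq0$,
\begin{align*}
\N_x\big(\one_{\{m\in I,\,\zs>t\}}F(\Ws|_t)g(m)\big)
&=\int_{I_x}\rd a\,g(a)\,E_x\Big[F(\xi|_t)\one_{\{t<\tau_a\}}
e^{-\int_0^t\psi'(u_a(\xi_r))\rd r}h_a(\xi_t)\Big]\\
&=\int_{I_x}\rd a\,g(a)\,h_a(x)\,Q_x^{h_a}\big[F(X|_t)\one_{\{t<\zeta\}}\big],
\end{align*}
by \eqref{doob}. These identities, for all $t>0$, determine the joint law of $(m,\Ws)$. In
particular, for a.e.\ $a$ with $h_a(x)>0$, the process with law $Q_x^{h_a}$ has a finite
lifetime and converges to a point of $\partial D_a$.
\end{proof}

We now describe the rest of the tree. Given $\Ws$, let $\sum_k\delta_{(t_k,r_k,\theta_k)}$
be a Poisson measure on $[0,\zs)\times(0,\infty)\times[0,1]$ with intensity
$\rd t\;r\,e^{-r\,u_m(\Ws(t))}\pi(\rd r)\,\rd\theta$. Define measures on $[0,\zs)$ by
$$\Lambda^+(\rd t)=b\,\rd t+\sum_k\theta_kr_k\,\delta_{t_k}(\rd t),\qquad
\Lambda^-(\rd t)=b\,\rd t+\sum_k(1-\theta_k)r_k\,\delta_{t_k}(\rd t).$$

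\begin{theorem}\label{spine}
Under $\N_x$, on $\{m\in I\}$ and given $\Ws$, the pair $(\cN^+,\cN^-)$ has the law of two
point measures that, given $(\Lambda^+,\Lambda^-)$, are independent and Poisson with
intensities
$$\Lambda^\pm(\rd t)\,\one_{\{m(\omega)>f(Z)\}}\,\N_{\Ws(t)}(\rd\omega).$$
\end{theorem}

If $\pi=0$, the measures $\Lambda^\pm$ are deterministic given $\Ws$, and the two sides are
conditionally independent as in \cite{LG}. Otherwise they are coupled through the branch
points of infinite degree on the spine.

\begin{proof}
Suppose first that $\varphi_\pm(r,\cdot)=0$ for $r>t_0$. For each $t\geq t_0$, compare
\eqref{key} with the same formula for $\varphi_\pm=0$. By the $\pi$-system argument used
above, on $\{m\in I,\ \zs>t_0\}$ the conditional expectation of
$e^{-\langle\cN^+,\varphi_+\rangle-\langle\cN^-,\varphi_-\rangle}$ given $\Ws$ is
\begin{equation}\label{laplace}
\exp\Big(-\int_0^{\zs}\Big(\psi\big[v^m_+(r,\Ws(r)),v^m_-(r,\Ws(r))\big]
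-\psi'\big(u_m(\Ws(r))\big)\Big)\rd r\Big).
\end{equation}
For general $\varphi_\pm$, truncate at a rational $t_0$ and let $t_0\uparrow\zs$. No subtree
is attached at height $\zs$, since $s^\star$ codes a leaf. So \eqref{laplace} remains valid.
Finally, for $u,\lambda_+,\lambda_-\geq0$,
$$\psi[u+\lambda_+,u+\lambda_-]-\psi'(u)=b(\lambda_++\lambda_-)
+\int\pi(\rd r)\,re^{-ru}\int_0^1\rd\theta\,
\big(1-e^{-r(\theta\lambda_++(1-\theta)\lambda_-)}\big).$$
By the exponential formula, \eqref{laplace} is therefore the Laplace functional of the pair
in the statement.
\end{proof}

It remains to find the law of $Z$. We do this under stronger assumptions, and with the
notation of Section \ref{pde}. For $z\in f^{-1}(I)$ and $x\in D_{f(z)}$, write
$P^z(x)=P_{D_{f(z)}}(x,z)$. This is a measurable function of $(x,z)$ by \eqref{defP}.

\begin{theorem}\label{point}
Let $\psi(\lambda)=c_0\lambda^\gamma$ with $1<\gamma\leq2$. Assume that $f$ is smooth with
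$\nabla f\neq0$ on $f^{-1}(I)$, and that the preimage of every compact subset of $I$ is
compact.

\noindent{\rm(i)} For every $a\in I$ and $x\in D_a$, the derivative $h_a(x)$ exists, and
$$h_a(x)=\beta A\int_{\partial D_a}P_{D_a}(x,z)\,\frac{\rd S(z)}{|\nabla f(z)|}.$$
Moreover $\delta\,\nabla\log h_a+\alpha\nabla\delta\to0$ as
$\delta=\mathrm{dist}(\cdot,\partial D_a)\to0$.

\noindent{\rm(ii)} Under $\N_x$, on $\{m\in I\}$, the law of $Z$ is
$$\beta A\,P^z(x)\,\one_{\{f(z)\in I_x\}}\,\rd z.$$

\noindent{\rm(iii)} For almost every $z$ with respect to this law, the conditional law of
$\Ws$ given $Z=z$ is $Q_x^{P^z}$.
\end{theorem}

By (i) and It\^o's formula, near the end of the path the distance $\delta$ from $\Ws$ to
$\partial D_m$ is a Brownian motion with drift $-(\alpha+o(1))/\delta$. To leading order this
is the drift of a Bessel process of dimension $1-2\alpha$, whatever $d$ and $f$ are. For
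quadratic branching the dimension is $-5$.

\begin{proof}
(i) Fix $a\in I$. Let $\chi\geq0$ be smooth, compactly supported in $I$ and equal to $1$ near
$a$. The vector field $\mathcal X=\chi(f)\nabla f/|\nabla f|^2$ is smooth and has compact
support. For small $|\ve|$, its flow $\Phi_\ve$ maps $D_a$ onto $D_{a+\ve}$. The map
$\Phi_\ve-\mathrm{Id}$ is $O(\ve)$ in $C^2$ and vanishes outside the support of $\mathcal X$.
We compare $u_a$ with $w=u_{a+\ve}\circ\Phi_\ve$.

Let $\delta_\ve$ be the distance to $\partial D_{a+\ve}$. The sets $D_{a+\ve}$ satisfy an
exterior ball condition uniformly in small $\ve$. So Lemma \ref{hit} gives
$u_{a+\ve}\geq c\,\delta_\ve^{-\beta}$ on $D_{a+\ve}\cap\mathrm{supp}\,\mathcal X$. Since
$\beta\gamma=\beta+2$, it follows from \eqref{KO} that
$|\nabla u_{a+\ve}|+|\nabla^2u_{a+\ve}|\leq C\psi(u_{a+\ve})$ on this set. The chain rule now
gives
$$\big|\tfrac12\Delta w-\psi(w)\big|\leq C|\ve|\,\psi(w)\qquad\text{in }D_a.$$
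Put $\lambda=1+C'|\ve|$ with $C'$ large. As $\gamma>1$, $\lambda w$ is a supersolution and
$w/\lambda$ is a subsolution of $\frac12\Delta u=\psi(u)$ when $|\ve|$ is small. Furthermore
$\delta_\ve\circ\Phi_\ve=(1+O(\ve))\,\delta$. By Lemma \ref{asym} we thus have
$w/\lambda<u_a<\lambda w$ near $\partial D_a$, provided $C'$ is large enough. All these
functions vanish at infinity, so the maximum principle yields
$w/\lambda\leq u_a\leq\lambda w$ in $D_a$. Therefore
$$\Big|\frac{u_{a+\ve}-u_a}\ve+\frac{u_{a+\ve}\circ\Phi_\ve-u_{a+\ve}}\ve\Big|
=\frac{|w-u_a|}{|\ve|}\leq C'u_a.$$
By \eqref{KO}, the convergence $u_{a+\ve}\to u_a$ holds in $C^1_{\rm loc}(D_a)$, so the second
quotient tends to $\mathcal X\cdot\nabla u_a$. The first quotient $q_\ve$ is then locally
bounded. By \eqref{quot} and (C) it is relatively compact, and each limit point $H$ satisfies
$$LH=0,\qquad|H+\mathcal X\cdot\nabla u_a|\leq C'u_a,$$
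where $L=\frac12\Delta-\psi'(u_a)$. Hence $H$ vanishes at infinity. On $\partial D_a$ we have
$\mathcal X\cdot\nabla\delta=1/|\nabla f|$, so Lemma \ref{asym} shows that $H$ has trace
$\beta A/|\nabla f|$. Lemma \ref{kernel}(iii) identifies $H$, which proves both the existence
of $h_a$ and the formula. The last assertion of (i) follows from Lemma \ref{asym}.

(ii) Let $a\in I_x$ be a level for which Theorem \ref{path} holds, and write $h=h_a$. The
generator of $X$ under $Q_x^h$ is $\mathcal A\phi=h^{-1}L(h\phi)$. By \eqref{doob}, its
expected occupation density is $G(x,y)h(y)/h(x)$, which is $O(\delta(y))$ near $\partial D_a$.
Let $g\in C^2(\R^d)$ and let $\ve<\delta(x)$ be small. The function $\theta_\ve g$ is bounded,
vanishes at $x$ and equals $g$ near $\partial D_a$. The function $\mathcal A(\theta_\ve g)$ is
$O(1/\delta)$ and is supported in a layer. So
$\int_0^\zeta|\mathcal A(\theta_\ve g)(X_t)|\,\rd t$ is integrable. Since $X$ converges to a
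point $X_\zeta\in\partial D_a$, It\^o's formula and dominated convergence give
$$h(x)\,Q_x^h[g(X_\zeta)]=\int G(x,y)\,L(\theta_\ve gh)(y)\,\rd y.$$
Let $\ve\to0$. By Lemma \ref{kernel}(ii),
$$h_a(x)\,\N_x(g(Z)\mid m=a)=\beta A\int_{\partial D_a}P_{D_a}(x,z)\,g(z)\,
\frac{\rd S(z)}{|\nabla f(z)|}.$$
When $h_a(x)=0$, the right-hand side vanishes by (i). Integrating over $a$ and using the
coarea formula, we obtain (ii).

(iii) Insert the formula for $\nu_{\xi_t}$ given by (ii) into \eqref{key}, with
$\varphi_\pm=0$. Since $P^z$ solves $\frac12\Delta P^z=\psi'(u_{f(z)})P^z$ in $D_{f(z)}$,
formula \eqref{doob} gives
$$\N_x\big(\one_{\{m\in I,\,\zs>t\}}F(\Ws|_t,Z)\big)
=\beta A\int_{f^{-1}(I_x)}\rd z\,P^z(x)\,Q_x^{P^z}\big[F(X|_t,z)\one_{\{t<\zeta\}}\big].$$
We conclude as in Theorem \ref{path}.
\end{proof}

We end this section with two cases in which everything can be computed.

\begin{corollary}\label{line}
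Let $d=1$ and $f(x)=x$, with $\psi$ general. Define $u$ on $(0,\infty)$ by
$\int_{u(y)}^\infty\Psi(\lambda)^{-1/2}\rd\lambda=2y$. Under $\N_0$ and given $m=-a$, the
path $a+\Ws$ solves
$$\rd R_t=\rd B_t-\frac{\psi(u(R_t))}{\sqrt{\Psi(u(R_t))}}\,\rd t,\qquad R_0=a,$$
until it hits $0$. It is a Bessel process if and only if $\psi(\lambda)=c_0\lambda^\gamma$ for
some $c_0>0$ and $\gamma\in(1,2]$. Its dimension is then $-(\gamma+3)/(\gamma-1)$.
\end{corollary}

\begin{proof}
The function $y\mapsto\N_y(m\leq0)$ solves $\frac12u''=\psi(u)$ and decreases from $\infty$ to
$0$. Hence $u'=-2\sqrt{\Psi(u)}$, and this is the function $u$ of the statement. By
translation invariance, $h_{-a}(x)=-u'(x+a)$. The drift in Theorem \ref{path} is thus
$u''/u'=-\psi(u)/\sqrt{\Psi(u)}$. In the stable case, $u(y)=Ay^{-\beta}$ and the drift is
$-\alpha/y$, which corresponds to the dimension $1-2\alpha$. Conversely, suppose that the
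drift is a multiple of $1/y$. Then $u'$ is a multiple of a power of $y$, and so is $u$ because
$u(\infty)=0$. The equation $\psi(u)=\frac12u''$ forces $\psi$ to be a multiple of a power.
\end{proof}

The next case uses the conformally invariant exponent of Loewner and Nirenberg \cite{LN}.

\begin{corollary}\label{conformal}
Let $d\geq6$ and $\psi(\lambda)=c_0\lambda^{(d+2)/(d-2)}$, and set
$$k(x,z)=\bigg(\frac{\big||z|^2-|x|^2\big|}{2|z|}\bigg)^{(d+2)/2}\frac1{|x-z|^{2d}},\qquad
C_d=\frac{\pi^{(d-1)/2}\,\Gamma(\frac{d+1}2)}{\Gamma(d)}.$$
Under $\N_x$, the point of $\cR$ farthest from $0$ has density $\beta AC_d^{-1}k(x,z)$ on
$\{|z|>|x|\}$. The point closest to $0$ has the same density on $\{0<|z|<|x|\}$. In both
cases, given that this point is $z$, its ancestral path solves
$$\rd X_t=\rd B_t+\Big((d+2)\frac{X_t}{|X_t|^2-|z|^2}-2d\,\frac{X_t-z}{|X_t-z|^2}\Big)\rd t$$
until it reaches $z$.
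\end{corollary}

\begin{proof}
We apply Theorem \ref{point} to $f(x)=\mp|x|$, with $I=\mp(0,\infty)$. Here $\alpha=d/2$. The
set $D$ is the inside (upper signs) or the outside (lower signs) of a sphere $\{|z|=R\}$. Put
$\rho(x)=\pm(R^2-|x|^2)/(2R)$, so that $\rho/\delta\to1$ at $\partial D$. For every real $p$,
\begin{equation}\label{rho}
\Delta\rho^p=p(p-1)\rho^{p-2}\mp\frac pR\,(2p-2+d)\,\rho^{p-1}.
\end{equation}
Taking $p=-\beta=1-d/2$, we see that $A\rho^{-\beta}$ solves $\frac12\Delta u=\psi(u)$. It
vanishes at infinity and is equivalent to $u$ at $\partial D$. Comparing $u$ with
$\lambda^{\pm1}A\rho^{-\beta}$ for $\lambda>1$ shows that $u=A\rho^{-\beta}$. Thus
$V=\alpha(\alpha+1)/(2\rho^2)$.

Now let $p=\alpha+1$, $|z|=R$ and $n=|x-z|$, so that $k=\rho^pn^{-2d}$. We have
$\Delta n^{-2d}=4dp\,n^{-2d-2}$. Since $x\cdot(x-z)=\frac12n^2\mp R\rho$, we also have
$$2\nabla\rho^p\cdot\nabla n^{-2d}=\pm\frac{2dp}R\rho^{p-1}n^{-2d}-4dp\,\rho^pn^{-2d-2}.$$
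With \eqref{rho}, this gives $\Delta k=p(p-1)\rho^{-2}k$, that is, $Lk(\cdot,z)=0$. As $x$
approaches $\partial D$, the kernel $\rho^\alpha k=\rho^{d+1}n^{-2d}$ is an approximate
identity on $\partial D$, with total mass tending to
$\int_{\R^{d-1}}(1+|y|^2)^{-d}\rd y=C_d$. So, for continuous $g$, the solution
$\int k(\cdot,z)g(z)\,\rd S(z)$ has trace $C_dg$. It vanishes at infinity, because
$k=O(|x|^{2-d})$. Lemma \ref{kernel}(iii) gives $P_D=k/C_d$, and the corollary follows from
Theorem \ref{point}.
\end{proof}

For $d=6$ and $c_0=2$ we have $\beta A=3$ and $C_6=\pi^3/64$, which gives \eqref{six}.

\section{Applications to superprocesses}

Let $\mu$ be a nonzero finite measure on $\R^d$ with compact support. The superprocess with
Brownian spatial motion, branching mechanism $\psi$ and initial value $\mu$ can be built from a
Poisson measure $\sum_i\delta_{(x_i,\omega_i)}$ with intensity
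$\mu(\rd x)\,\N_x(\rd\omega)$ \cite[Section 4.2]{DLG}. Its historical paths are the paths of the
$\omega_i$. Its range is the union of $\mathrm{supp}\,\mu$ and of the sets $\cR(\omega_i)$. Let
$f$ and $I$ satisfy \eqref{slope}, let $M$ be the minimum of $f$ on this range, and put
$I_\mu=I\cap(-\infty,\min_{\mathrm{supp}\,\mu}f)$.

\begin{corollary}
Almost surely on $\{M\in I_\mu\}$, a unique historical path $w$ ends at a point where $f=M$. On
this event the pair $(w(0),M)$ has law
$$\mu(\rd x)\,h_a(x)\,e^{-\langle\mu,u_a\rangle}\,\one_{I_\mu}(a)\,\rd a,$$
and given $(w(0),M)=(x,a)$ the path $w$ has law $Q^{h_a}_x$. Under the assumptions of Theorem
\ref{point}, the initial point and the endpoint of $w$ have joint law
$$\beta A\,\mu(\rd x)\,P^z(x)\,e^{-\langle\mu,u_{f(z)}\rangle}\,\one_{\{f(z)\in I_\mu\}}\,\rd z,$$
and given that they are $x$ and $z$, the path $w$ has law $Q_x^{P^z}$.
\end{corollary}

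\begin{proof}
For $a\in I_\mu$, the number of indices $i$ with $m(\omega_i)\leq a$ is Poisson with finite mean
$\langle\mu,u_a\rangle$. By Proposition \ref{unique}(ii), the values $m(\omega_i)$ that lie in
$I_\mu$ are distinct. So on $\{M\in I_\mu\}$ a single excursion attains $M$, and $w$ is its
minimizing path. The Mecke formula gives, for measurable $F\geq0$,
$$E\big[F(w)\one_{\{M\in I_\mu\}}\big]
=\int\mu(\rd x)\,\N_x\big(F(\Ws)\,e^{-\langle\mu,u_m\rangle}\one_{\{m\in I_\mu\}}\big).$$
It remains to apply Theorems \ref{path} and \ref{point}.
\end{proof}

The Mecke formula also describes the rest of the superprocess given $w$. The minimizing
excursion has the law given by Theorem \ref{spine}. Independently, the other excursions form a
Poisson measure with intensity $\mu(\rd x)\,\one_{\{m(\omega)>M\}}\,\N_x(\rd\omega)$.

\end{document}
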